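\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\bG}{\mathbf G}
\newcommand{\bL}{\mathbf L}
\newcommand{\bK}{\mathbf K}
\newcommand{\F}{\mathbb F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\Symm}{\mathfrak S}
\newcommand{\tA}{\mathsf A}
\newcommand{\tB}{\mathsf B}
\newcommand{\tC}{\mathsf C}
\newcommand{\tD}{\mathsf D}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GU}{GU}
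\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Pin}{Pin}
\DeclareMathOperator{\Norm}{N}
\DeclareMathOperator{\Cent}{C}
\DeclareMathOperator{\spn}{sp}

\title[Characters of normalisers of Levi subgroups]{Characters of normalisers of Levi subgroups in symplectic and spin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Clifford theory between an arbitrary $F$-stable Levi subgroup and its normaliser is studied in finite symplectic and spin groups. Every irreducible character of the Levi subgroup is shown to extend to its inertia group, compatibly with field automorphisms in types $\tB$ and $\tC$. The stabiliser condition which Brough proved in type $\tC$ above $d$-cuspidal characters is shown to hold for all characters of the normaliser in type $\tB$. In type $\tC$ it can fail, and the failures are classified.
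\end{abstract}

\maketitle

\section{Introduction}

The conjectures of McKay, Alperin--McKay and Dade have all been reduced to inductive conditions on quasisimple groups. For a group of Lie type in non-defining characteristic, the local subgroups in these conditions are usually normalisers of $d$-split Levi subgroups. Two properties of such a normaliser are needed. The characters of the Levi subgroup should extend to their inertia groups, and the stabiliser of a character of the normaliser should split into a diagonal part and a field or graph part.

For cuspidal characters of $1$-split Levi subgroups the extensions exist by work of Lusztig and Geck \cite{Lu,Ge}. For minimal $d$-split Levi subgroups both properties were established in the course of proving the McKay conjecture \cite{SpTori,CSA,CSC,CSB,CSMcK}. Less is known for other Levi subgroups. Brough and Sp\"ath treated type $\tA$ in \cite{BrSp}. In type $\tC$ the case $d=1$ is due to Cabanes, Schaeffer Fry and Sp\"ath \cite{CSS}. Brough \cite{Br} then constructed equivariant extension maps in this type for every $d$, and proved the stabiliser condition for the characters above a $d$-cuspidal character. In type $\tB$, Brough and Ruhstorfer \cite{BrRu} dealt with the $d$-cuspidal pairs arising from isolated blocks, which sufficed for the inductive Alperin--McKay condition at primes $\ell\geq5$. In type $\tD$, cuspidal characters of $1$-split Levi subgroups were studied by Sp\"ath \cite{SpD1}.

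Here neither $d$-splitness nor cuspidality is assumed. Let $\bG$ be simple and simply connected of type $\tB_n$, $\tC_n$ or $\tD_n$ over $\ol\F_p$, with $p$ odd in types $\tB$ and $\tD$, and let $\bG\leq\wt\bG$ be a regular embedding. Let $F_p$ be the standard Frobenius endomorphism and, in type $\tD$, let $\gamma$ be the graph automorphism of order two. Take $F=F_p^m$, or possibly $F=F_p^m\gamma$ in type $\tD$, and set $q=p^m$. Let $D$ be the group of automorphisms of $\bG^F$ generated by $F_p$ and, in type $\tD$, by $\gamma$. For an $F$-stable Levi subgroup $\bL$ of $\bG$ set
\[
L:=\bL^F,\quad \wt L:=(\bL Z(\wt\bG))^F,\quad N:=\Norm_{\bG^F}(\bL),\quad \wt N:=\Norm_{\wt\bG^F}(\bL),\quad \wh N:=\Norm_{\bG^F\rtimes D}(\bL).
\]
In type $\tC$ the group $L$ is the direct product of a symplectic group and of groups $\GL_s(\epsilon q^k)$, where $\epsilon=\pm1$ and $\GL_s(-q^k):=\GU_s(q^k)$. The triple $(s,k,\epsilon)$ is called the \emph{shape} of such a factor.

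\begin{thm}\label{thmA}
Let $\bG$ be of type $\tB_n$ or $\tC_n$ and let $\bL$ be any $F$-stable Levi subgroup. For $\psi\in\Irr(N)$ consider the conditions
\begin{enumerate}
\item[(i)] $(\wt N\wh N)_\psi=\wt N_\psi\wh N_\psi$, and
\item[(ii)] $\psi$ extends to $\wh N_\psi$.
\end{enumerate}
Then the following hold.
\begin{enumerate}
\item[(a)] In type $\tB_n$ every $\psi\in\Irr(N)$ satisfies {\rm(i)} and {\rm(ii)}.
\item[(b)] In type $\tC_n$ every $\psi\in\Irr(N)$ satisfies {\rm(i)} and {\rm(ii)}, unless $q$ is an odd square and $L$ has two factors of the same shape $(s,k,\epsilon)$, where $s\geq3$, and $k$ is odd or $\epsilon=-1$.
\item[(c)] In the case excluded in {\rm(b)} every $\psi$ satisfies {\rm(ii)}, but some $\psi$ has no $\wt N$-conjugate satisfying {\rm(i)}.
\end{enumerate}
\end{thm}

In the excluded case, Theorem~\ref{criterion} determines exactly the characters of $L$ above which (i) can fail. For $d$-split $\bL$ none of them is $d$-cuspidal, which recovers \cite[Theorem~1.1]{Br}. Part (c) shows that the cuspidality hypothesis of that theorem cannot simply be deleted. The smallest example is $L=\GL_3(9)\times\GL_3(9)$ in $\Sp_{12}(9)$.

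The method also yields extension maps, and this part includes type $\tD$.

\begin{thm}\label{thmB}
Let $\bL$ be any $F$-stable Levi subgroup of $\bG$ and let $\lambda\in\Irr(L)$.
\begin{enumerate}
\item[(a)] In types $\tB_n$ and $\tC_n$ the character $\lambda$ extends to $\wh N_\lambda$. Hence there is an $\wh N$-equivariant extension map with respect to $L\lhd N$.
\item[(b)] In type $\tD_n$ some $\wt L$-conjugate of $\lambda$ extends to its inertia group in $\wh N$. Hence $\lambda$ extends to $N_\lambda$.
\end{enumerate}
\end{thm}

For $d$-split Levi subgroups in type $\tC$ the extension map is that of \cite[Theorem~1.2(a)]{Br}. Extendibility of this kind is a hypothesis in the work of Malle on groups with abelian Sylow subgroups \cite{Ma} and in the work of Rossi on generalised Harish-Chandra series and Dade's conjecture \cite{Ro}. Those applications are not pursued here, and no claim is made about condition (i) in type $\tD$.

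As in \cite{BrSp,Br}, the proofs reduce to general linear and unitary groups through wreath products, and they rely on the global stabiliser theorem of Cabanes and Sp\"ath. The main difference is that the spin groups are handled inside a Clifford algebra, in an orthonormal basis. The required Weyl group elements then have lifts which commute with the Frobenius map, and only one commutator remains to be controlled for each factor.

Section~\ref{Prelim} collects results on extensions of characters. Section~\ref{Label} gives a normal form for $F$-stable Levi subgroups and their normalisers. Theorem~\ref{thmB} is proven in Section~\ref{Ext} and Theorem~\ref{thmA} in Section~\ref{Stab}.

\section{Preliminary results}\label{Prelim}

\subsection{Extensions of characters}

Some groups below are infinite, but characters are only taken of finite normal subgroups. Let $R\lhd X$ be finite and let $\rho$ afford $\theta\in\Irr(R)$. Then $\theta$ \emph{extends} to a subgroup of $X$ if $\rho$ does. \emph{Maximal extendibility} holds for $R\lhd X$ if every $\theta$ extends to $X_\theta$. This is the case when $X/R$ is cyclic, whether finite or infinite. An \emph{intertwiner} of $x\in X_\theta$ is an invertible matrix $T$ with $T\rho(r)T^{-1}=\rho(xrx^{-1})$ for all $r\in R$. It is determined up to a scalar by the automorphism which $x$ induces on $R$.

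\begin{lm}\label{commute}
Let $X=RY$ with $R\lhd X$ finite and $Y$ abelian, and let $\theta\in\Irr(R)$ be $Y$-invariant. Then $\theta$ extends to $X$ if and only if the intertwiners of the elements of $Y$ commute pairwise.
\end{lm}
\begin{proof}
Necessity is clear. Conversely, the pairs $(y,T)$ with $T$ an intertwiner of $y\in Y$ form an abelian group. As $\mathbb C^\times$ is divisible, this group has a homomorphism to $\mathbb C^\times$ which sends $(1,a\cdot\mathrm{id})$ to $a$ and is trivial on $(y,\rho(y))$ for $y\in Y\cap R$. Its kernel is the graph of a homomorphism $y\mapsto T_y$, and $ry\mapsto\rho(r)T_y$ extends $\rho$.
\end{proof}

Suppose that groups $R$ and $Y$ act on a finite group $S$. A character $\chi\in\Irr(S)$ will be called \emph{rigid} for $(R,Y)$ if
\begin{enumerate}
\item[(R1)] every $y\in Y$ which maps $\chi$ to an $R$-conjugate fixes $\chi$, and
\item[(R2)] the intertwiners for $\chi$ of the elements of $Y_\chi$ commute pairwise.
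\end{enumerate}
This depends only on the automorphisms induced on $S$. The next lemma is a form of a gluing argument of Cabanes and Sp\"ath \cite{CSA}, compare \cite[Corollary~2.6]{Br}.

\begin{lm}\label{glue}
Let $X=RY$, where $S\leq R$ are finite normal subgroups of $X$ with $R/S$ abelian. Let $\theta\in\Irr(R)$ lie above a character $\chi\in\Irr(S)$ which is rigid for $(R,Y)$ and extends to $R_\chi$. If $Y_\theta$ is abelian, then $\theta$ extends to $X_\theta=RY_\theta$.
\end{lm}
\begin{proof}
The Clifford correspondent $\theta'\in\Irr(R_\chi)$ of $\theta$ is an extension of $\chi$. By (R1) the group $Y_\theta$ fixes $\chi$, and hence $\theta'$. Intertwiners for $\theta'$ are intertwiners for $\chi$, so $\theta'$ extends to $R_\chi Y_\theta$ by (R2) and Lemma~\ref{commute}. As $R\cap R_\chi Y_\theta=R_\chi$, inducing to $RY_\theta$ gives an extension of $\theta$.
\end{proof}

\begin{lm}\label{abelian}
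Assume maximal extendibility for $R\lhd X$, with $X/R$ abelian, and let $R\leq H\leq X$ with $H$ finite. Then maximal extendibility holds for $H\lhd X$. Moreover, $X_\theta$ fixes every character in $\Irr(H\mid\theta)$ for $\theta\in\Irr(R)$.
\end{lm}
\begin{proof}
Let $\mu\in\Irr(H\mid\theta)$. Linear characters of $H_\theta/R$ extend to $X_\theta/R$, so the Clifford correspondent of $\mu$ is the restriction of an extension $\wh\theta$ of $\theta$ to $X_\theta$. Hence $X_\mu=HX_\theta$, and $\wh\theta$ induces to an extension of $\mu$.
\end{proof}

\begin{lm}\label{wreath}
Assume maximal extendibility for $R\lhd X$ and let $\Delta X\leq X^t$ be the diagonal subgroup. Then maximal extendibility holds for
\[
\text{{\rm(a)}}\quad R^t\lhd X\wr\Symm_t\qquad\text{and}\qquad\text{{\rm(b)}}\quad R\wr\Symm_t\lhd(R\wr\Symm_t)\Delta X.
\]
\end{lm}
\begin{proof}
Part (a) is standard, see \cite[Lemma~2.4]{Br}. After conjugation, any two components of the character are equal or not $X$-conjugate. The inertia group is then a product of groups $X_\theta\wr\Symm_a$, which act on tensor powers of extensions.

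For (b) set $Z:=(R\wr\Symm_t)\Delta X$ and let $\psi\in\Irr(R\wr\Symm_t)$ lie above $\theta\in\Irr(R^t)$. The group $W:=(\Symm_t)_\theta$ is a Young subgroup. By (a) there is an extension $\wh\theta$ of $\theta$ to $Z_\theta$, and the Clifford correspondent of $\psi$ is $\wh\theta|_{R^tW}\,\xi$ for some $\xi\in\Irr(W)$. The group $I:=Z_\theta\cap Z_\psi$ fixes $\xi$, and its image in $\Symm_t$ permutes the orbits of $W$. This image therefore lies in a product of groups $\Symm_a\wr\Symm_b$ with base group $W$, and $\xi$ extends to it by (a). Thus the Clifford correspondent extends to $I$. Now induce to $Z_\psi=(R\wr\Symm_t)I$.
\end{proof}

\subsection{Twisting by a sign character}

It will be convenient to treat multiplication by a sign character as an automorphism.

\begin{notation}
Let $\spn\colon X\to\{\pm1\}$ be a homomorphism with kernel $X_0$. Set $X^\sharp:=(X\times\gen u)\rtimes\gen\beta$, where $u$ and $\beta$ have order two, $\beta$ centralises $X_0\times\gen u$, and $\beta x\beta=xu$ for $x\in X\setminus X_0$. For $R\lhd X$ finite and $\theta\in\Irr(R)$, let $\theta^\sharp$ be the extension of $\theta$ to $R\gen u$ on which $u$ acts as $-1$. Then $(\theta^\sharp)^\beta=(\theta\spn)^\sharp$. The character $\theta$ is called \emph{$\spn$-extendible} in $X$ if $\theta^\sharp$ extends to its inertia group in $X^\sharp$.
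\end{notation}

Note that if every $\theta\in\Irr(R)$ is $\spn$-extendible, then maximal extendibility holds for $R\gen u\lhd X^\sharp$.

\begin{lm}\label{sharp}
Let $\theta\in\Irr(R)$ be $\spn$-extendible in $X$. Assume that $R_0:=R\cap X_0$ has index two in $R$, and let $\theta_0\in\Irr(R_0)$ lie below $\theta$. Then $\theta_0$ extends to $(X_0)_{\theta_0}$. If $\theta\spn=\theta$, then $(X_0)_\theta$ fixes $\theta_0$.
\end{lm}
\begin{proof}
Let $\rho$ be an extension of $\theta^\sharp$ to its inertia group. If $\theta\spn\neq\theta$, then $\theta_0=\theta|_{R_0}$ and each $x\in(X_0)_{\theta_0}$ maps $\theta$ to $\theta\spn^{e(x)}$ for a unique $e(x)\in\mathbb Z/2$. The representation $x\mapsto\rho(x\beta^{e(x)})$ extends $\theta_0$.

If $\theta\spn=\theta$, then $\rho(\beta)$ commutes with $\rho(R_0)$ and anticommutes with $\rho(R\setminus R_0)$. Its two eigenspaces therefore afford the two constituents of $\theta|_{R_0}$. They are stable under $(X_0)_\theta$, which commutes with $\beta$ and contains $(X_0)_{\theta_0}$.
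\end{proof}

\begin{rem}\label{product}
Let $\theta_i\in\Irr(R_i)$ be $\spn_i$-extendible in $X_i$, with extensions $\rho_i$, and let $\prod R_i\leq X\leq\prod X_i$. Then $\prod\theta_i$ is $(\prod\spn_i)$-extendible in $X$. An extension is given by $\beta^eu^a(x_i)_i\mapsto(-1)^a\bigotimes_i\rho_i(\beta^ex_i)$.
\end{rem}

\subsection{Characters of groups of Lie type}

The following result is known as condition $\mathbf A(\infty)$. It was proven in \cite{CSA,CSC,CSB,SpD2}, see also \cite[Theorem~2.18]{CSMcK}.

\begin{thm}[Cabanes--Sp\"ath, Sp\"ath]\label{Ainfty}
Let $\mathbf H$ be simple and simply connected of classical type, $F$ a Frobenius endomorphism not involving triality, and $\mathbf H\leq\wt{\mathbf H}$ a regular embedding. Let $E$ be generated by $F_p$ and, in types $\tA$ and $\tD$, by the graph automorphism of order two. Every $\wt{\mathbf H}^F$-orbit on $\Irr(\mathbf H^F)$ contains a character $\chi$ such that $(\wt{\mathbf H}^FE)_\chi=\wt{\mathbf H}^F_\chi E_\chi$ and $\chi$ extends to $\mathbf H^FE_\chi$.
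\end{thm}

By Lemma~\ref{commute} this says that $\chi$ is rigid for $(\wt{\mathbf H}^F,E)$. Such a character will simply be called rigid.

\begin{rem}\label{small}
In types $\tA_1$, $\tB$ and $\tC$ the group $E$ is cyclic and there is at most one non-trivial outer diagonal automorphism. Hence every character is rigid.

The theorem also holds for $\SL_2\times\SL_2$, with the graph automorphism interchanging the factors. The twisted form is $\SL_2(q^2)$ with its field automorphisms. For $\SL_2(q)^2$, take both components of $\chi$ from an $F_p$-stable set of orbit representatives, which exists by (R1), and apply Lemma~\ref{wreath}(a).
\end{rem}

\begin{cor}\label{typeA}
Let $\gamma_0$ be the transpose-inverse map on $\GL_s(\ol\F_p)$, and let $K$ be the group of fixed points of $F'=F_p^a\gamma_0^e$, where $a\geq1$ and $e\in\{0,1\}$. Set $K_1:=K\cap\SL_s(\ol\F_p)$ and $E_0:=\gen{F_p,\gamma_0}$. Every $K$-orbit on $\Irr(K_1)$ contains a character which is rigid for $(K,E_0)$.
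\end{cor}
\begin{proof}
Assume $s\geq2$ and work in $\GL_s(\ol\F_p)\rtimes E_0$, with $E_0\cong\mathbb Z\times C_2$. The graph automorphism is induced by $j\gamma_0$, where $j\in\SL_s(p)$ is antidiagonal with alternating entries $\pm1$. The group $\gen{F_p,j\gamma_0}$ is abelian and contains $F'':=j^eF'$. By Lang's theorem $F'$ and $F''$ are conjugate under $\SL_s(\ol\F_p)$.

The groups $K_1E_0$ and $KE_0$ are the centralisers of $F'$ in $\SL_s(\ol\F_p)E_0$ and $\GL_s(\ol\F_p)E_0$. By Lemma~\ref{commute}, rigidity means that $(KE_0)_\chi=K_\chi(K_1E_0)_\chi$ and that $\chi$ extends to $(K_1E_0)_\chi$. For the centralisers of $F''$ these two statements follow from Theorem~\ref{Ainfty} and Lemma~\ref{commute}, and they are preserved by conjugation.
\end{proof}

\section{Labelling Levi subgroups in classical types}\label{Label}

\subsection{The groups}

Let $V$ be the natural module, with a standard basis which is symplectic in type $\tC$ and orthonormal in types $\tB$ and $\tD$. Let $\sigma$ raise coordinates to the $p$th power. For a non-degenerate subspace $W$ spanned by standard basis vectors, $I(W)$ denotes its isometry group.

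In the orthogonal case let $\Pin(W)$ be the subgroup of the Clifford algebra generated by $-1$ and the vectors $w\in W$ with $w^2=1$. Mapping $w$ to the reflection in $w$ gives a surjection $\Pin(W)\to I(W)$ with kernel $\{\pm1\}$. The parity $\deg\colon\Pin(W)\to\mathbb Z/2$ factors through $I(W)$ and has kernel $\Spin(W)$. An even element acts on the Clifford algebra by conjugation as its image in $\SO(V)$ does. For $W\perp W'$,
\begin{equation}\label{super}
xy=(-1)^{\deg x\deg y}yx\qquad(x\in\Pin(W),\ y\in\Pin(W')).
\end{equation}
The product $\zeta_W$ of the standard basis vectors of $W$ is a lift of $-1_W$. If $\dim W$ is even, then
\begin{equation}\label{zeta}
x\zeta_Wx^{-1}=(-1)^{\deg x}\zeta_W\qquad(x\in\Pin(W)).
\end{equation}
The map $\sigma$ acts on the Clifford algebra through its coefficients. If $\dim W\geq3$ is odd, it induces $F_p$ on $\Spin(W)$ for suitable Chevalley generators. If $\dim W\geq4$ is even and $r\in W$ is a standard basis vector, then one of $\sigma$ and $r\sigma$ is split and $r$ induces the graph automorphism. So in this case $\gen{\sigma,r}$ induces $\gen{F_p,\gamma}$.

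Regard $\gen\sigma$ as an infinite cyclic group. In types $\tB$, $\tC$ and $\tD$ respectively set
\[
\cG:=\Spin(V)\rtimes\gen\sigma,\qquad\Sp(V)\rtimes\gen\sigma,\qquad\Pin(V)\rtimes\gen\sigma.
\]
Then $F$ is induced by $\wh F=\sigma^m$, or possibly by $\wh F=r\sigma^m$ in type $\tD$, and $\Cent_\cG(\wh F)/\gen{\wh F}\cong\bG^F\rtimes D$. The pair $(\bL,\wh F)$ may be replaced by any $\cG$-conjugate.

\subsection{Cells}

Let $P$ be a plane with standard basis $a,b$, and define two isotropic lines $P^\pm$ and an isometry $c$ interchanging them as follows.
\begin{itemize}
\item In the symplectic case $P^+=\gen a$, $P^-=\gen b$ and $c\colon a\mapsto b\mapsto-a$.
\item In the orthogonal case $P^\pm=\gen{a\pm\sqrt{-1}\,b}$ and $c$ is the reflection in $b$.
\end{itemize}
The orthogonal sum $P_s$ of $s$ copies of $P$ is $U^+\oplus U^-$, where $U^\pm:=(P^\pm)^s$. The stabiliser of $U^+$ and $U^-$ in $I(P_s)$ is $\GL(U^+)=\GL_s(\ol\F_p)$. On this group $c$, acting diagonally, induces $\gamma_0$. The map $\sigma$ induces $F_p$, except that it induces $F_p\gamma_0$ when $P$ is orthogonal and $p\equiv3\pmod4$.

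A \emph{cell} is a space $B=P_s^k$ together with $e\in\{0,1\}$ and the commuting isometries
\[
v_B\colon(x_1,\dots,x_k)\mapsto(c^ex_k,x_1,\dots,x_{k-1})\qquad\text{and}\qquad c_B:=(c,\dots,c).
\]
Set $\bK_B:=\GL_s(\ol\F_p)^k\leq I(B)$, and let $K=K_B$ be the group of fixed points of $v_B\sigma^m$ on $\bK_B$. Projection to the first factor identifies $K$ with the fixed points of $c^e\sigma^{mk}$. Thus $K\cong\GL_s(\epsilon q^k)$, and the two values of $e$ give the two signs $\epsilon$. The triple $(s,k,\epsilon)$ is the shape of $B$. Let $K_1\cong\SL_s(\epsilon q^k)$ and $Z\cong C_{q^k-\epsilon}$ be the subgroups of $K$ consisting of matrices of determinant one and of scalars, and set
\[
H:=K\gen{v_B,c_B}\qquad\text{and}\qquad\wh H:=H\rtimes\gen\sigma.
\]
On $K$ the element $v_B$ acts as $\sigma^{-m}$. Hence the abelian group $\gen{v_B,c_B,\sigma}$ acts on $K$ through $E_0$.

In the orthogonal case the lifts of $v_B$, of $c_B$, and of the coordinatewise permutations of cells of equal shape are all fixed by $\sigma$. Indeed, these maps are products of reflections in basis vectors and of interchanges of two subspaces with standard bases $e_1,\dots,e_{2r}$ and $e'_1,\dots,e'_{2r}$. Such an interchange has the lift $2^{-r}\prod_i(e_i-e_i')$.

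\begin{lm}\label{normal}
After conjugating $(\bL,\wh F)$ in $\cG$, the space $V$ is the orthogonal sum of a subspace $V_0$ and of cells, with $\dim V_0\neq2$ in the orthogonal case, such that the following hold.
\begin{enumerate}
\item[(a)] $\bL$ is the preimage in $\bG$ of $I(V_0)^\circ\times\prod_B\bK_B$.
\item[(b)] $\wh F=v\sigma^m$, where $v$ acts as $v_B$ on each cell $B$ and as $v_0$ on $V_0$. Here $v_0=1$ in type $\tC$, $v_0=\pm1$ in type $\tB$, and $v_0$ is $1$ or the reflection in a basis vector in type $\tD$. In particular, $\sigma$ commutes with $\wh F$.
\item[(c)] $\Norm_{I(V)}(\bL)^F=I(V_0)^F\times\prod H\wr\Symm_t$, where the product runs over the shapes and $t$ is the number of cells of the given shape.
\end{enumerate}
\end{lm}
\begin{proof}
Up to conjugation $V=V_0\perp P_{s_1}\perp\dots\perp P_{s_r}$ and $\bL$ has image $I(V_0)^\circ\times\prod_i\GL(U_i^+)$ in $I(V)$. The spaces $U_i^\pm$ are the weight spaces of $Z(\bL)^\circ$ for non-zero weights. So the normaliser in $I(V)$ modulo the image of $\bL$ is the direct product of $I(V_0)/I(V_0)^\circ$ and the group of signed permutations of the $U_i^\pm$ which preserve dimension. Every such permutation is induced by an element of $\Norm_\cG(\bL)$.

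Decompose the signed permutation induced by $\wh F$ into cycles. As $e$ varies, $v_B\sigma^m$ induces signed $k$-cycles of both signs. After conjugation it can therefore be assumed that $\wh F\in\bL v\sigma^m$ with $v$ as in (b), and then that $\wh F=v\sigma^m$ by Lang's theorem in $\bL$.

The centraliser of a signed $k$-cycle in $C_2\wr\Symm_k$ has order $2k$, and is generated by the cycle and the central sign change. So it is the image of $\gen{v_B,c_B}$. The centraliser of the whole signed permutation is the corresponding product of wreath products, and (c) follows from Lang's theorem.
\end{proof}

\subsection{The normaliser and the spinor norm}\label{Xgroups}

From now on $(\bL,\wh F)$ is as in Lemma~\ref{normal}. Let $X_0$ be the centraliser of $\wh F$ in $\Norm_\cG(\bL)$, so that $\wh N\cong X_0/\gen{\wh F}$. If $\lambda\in\Irr(L)$ extends to $(X_0)_\lambda$, then $\wh F$ acts as a scalar in the extension. This scalar can be made $1$ by multiplying with a linear character of $\cG$ that factors through $\gen\sigma$. Thus $\lambda$ then extends to $\wh N_\lambda$.

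For $p$ odd, let $-1\in\bG$ be the scalar of the Clifford algebra, or $-1_V$ in type $\tC$. Set
\[
X:=\{x\in\Norm_\cG(\bL)\mid[x,\wh F]=\pm1\},\qquad\spn(x):=[x,\wh F],\qquad L^+:=X\cap\bL,\qquad N^+:=X\cap\bG.
\]
Then $\spn$ is a homomorphism with kernel $X_0$, and $\spn(\sigma)=1$. By Lang's theorem $|L^+:L|=|N^+:N|=2$. In the orthogonal case $\spn$ factors through
\begin{equation}\label{Xbar}
\ol X:=X/\gen{-1}\cong\Big(I_0\times\prod H\wr\Symm_t\Big)\rtimes\gen\sigma.
\end{equation}
Here $I_0=I(V_0)^F$ in type $\tD$. In type $\tB$ one has $I_0=\SO(V_0)^F$, and $h\in H\wr\Symm_t$ acts on $V_0$ as the scalar $\det h$. The image of $L^+$ in $\ol X$ is $\SO(V_0)^F\times\prod K^t$. By restriction, $\spn$ gives a character of each group $\wh H$.

\begin{lm}\label{values}
Let $B$ be an orthogonal cell of shape $(s,k,\epsilon)$.
\begin{enumerate}
\item[(a)] On $-1_B$, and on the transposition of two cells of this shape, $\spn$ takes the value $(-1)^{\deg v_B}$.
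\item[(b)] If $\deg v_B=0$, then $\spn(v_B)=1$.
\item[(c)] If $s$ is even, then the lifts of $v_B$ and $c_B$ commute and $\spn(c_B)=1$.
\item[(d)] If $s$ is odd, then $\spn$ is non-trivial on $Z$.
\end{enumerate}
\end{lm}
\begin{proof}
The lifts of all the elements in (a)--(c) commute with $\sigma$, so only their commutators with $v$ are needed. The value on $-1_B$ follows from \eqref{super} and \eqref{zeta}. A lift of the transposition of $B$ and $B'$ interchanges corresponding lifts of $v_B$ and $v_{B'}$, so its value is given by \eqref{super}. Part (b) also follows from \eqref{super}.

For (c), write $B$ as the sum of $s$ copies of a cell with $s=1$, on which $v_B$ and $c_B$ act diagonally. For $s$ even both elements are even. By \eqref{super}, the commutator of their lifts is the product of the $s$th power of a sign and the $s(s-1)$th power of a sign. Hence it is $1$.

For (d), the preimage of $\bK_B$ in $\Spin(B)$ is a Levi subgroup and so is connected. By Lang's theorem $\spn$ is non-trivial on $K$. The derived group of this preimage maps isomorphically onto the simply connected group $\SL_s(\ol\F_p)^k$, so $\spn$ is trivial on $K_1$. Finally $|K:K_1Z|$ divides $s$.
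\end{proof}

\section{Extension maps}\label{Ext}

\subsection{A single cell}

For an orthogonal cell $B$, let $K^+$, $Z^+$ and $H^+$ be the preimages of $K$, $Z$ and $H$ in $\Pin(B)$, and set $\wh H^+:=H^+\rtimes\gen\sigma$. As in the last proof, $K_1$ is identified with a normal subgroup of $\wh H^+$. The group $Z^+$ is central in $K^+$, since the preimage of $\bK_B$ is connected.

\begin{prop}\label{cell}
Let $B$ be a cell.
\begin{enumerate}
\item[(a)] In the symplectic case maximal extendibility holds for $K\lhd\wh H$.
\item[(b)] In the orthogonal case every $\theta\in\Irr(K)$ is $\spn$-extendible in $\wh H$.
\item[(c)] In the orthogonal case every $\theta\in\Irr(K^+)$ which is non-trivial on $-1$ extends to $\wh H^+_\theta$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\wt v$ and $\wt c$ be lifts of $v_B$ and $c_B$. In the three cases take $(R,Y)$ to be
\[
(K,\gen{v_B,c_B,\sigma}),\qquad(K\gen u,\gen{v_B,c_B,\sigma,u,\beta}),\qquad(K^+,\gen{\wt v,\wt c,\sigma,-1}),
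\]
so that $RY$ is $\wh H$, $\wh H^\sharp$ and $\wh H^+$ respectively. In (b) write $\theta$ for $\theta^\sharp$. The group $R/K_1$ is abelian. Every $\chi\in\Irr(K_1)$ extends to $R_\chi$, because $R$ is a cyclic extension of the direct product of $K_1$ with a central subgroup. Furthermore, $R$ acts on $K_1$ as $K$ does and $Y$ acts on $K_1$ through $E_0$. By Corollary~\ref{typeA} and Lemma~\ref{glue} it suffices to prove that $Y_\theta$ is abelian. This is clear in (a).

Suppose that $\deg v_B=1$ in (b). Then $-1_B$ is central in $\wh H$ and $\spn(-1_B)=-1$. So no element outside $\wh H\gen u$ fixes $\theta$, and $Y_\theta$ lies in the abelian group $\gen{v_B,c_B,\sigma,u}$.

The remaining cases are treated together, with the following notation.
\begin{itemize}
\item In (b), with $\deg v_B=0$, set $x:=c_B$, $y:=\beta$ and $Y_1:=\gen{v_B,\sigma,u}$.
\item In (c) set $x:=\wt c$, $y:=\wt v\sigma^m$ and $Y_1:=\gen{\sigma,y^2,-1}$.
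\end{itemize}
The group $Y_1$ is central in $Y$, by Lemma~\ref{values}(b) in the first case and because $\sigma$ fixes $\wt v$ and $\wt c$ in the second. It contains $x^2$, $y^2$ and $[x,y]$, and $Y=\gen{x,y}Y_1$. Assume that $Y_\theta$ is not abelian. Then $Y_\theta$ meets both $xY_1$ and $yY_1$, and $s$ is odd by Lemma~\ref{values}(c).

Let $Z_2$ be the Sylow $2$-subgroup of $Z$ in (b) and of $Z^+$ in (c). Let $\eta\in\Irr(Z_2)$ lie below $\theta$. On the maximal torus $\SO(P)^{sk}$ of $\SO(B)$, the element $c_B$ acts by inversion and $\sigma$ acts as the power map with exponent $\pm p\equiv1\pmod4$. The same formulae hold on the preimage of this torus in $\Spin(B)$, as it is connected. Hence $x$ inverts $Z_2$, and $Y_1$ acts on $Z_2$ by power maps with exponents congruent to $1$ modulo $4$. The element $y$ multiplies $\eta$ by $\spn$; in (c) this is because it acts on $K^+$ as $\wh F$ does.

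Since $Y_\theta$ meets $xY_1$, it follows that $\eta^{w+1}=1$ for some $w\equiv1\pmod4$, and so $\eta^2=1$. Since $Y_\theta$ meets $yY_1$, it then follows that $\eta\spn=\eta$. This contradicts Lemma~\ref{values}(d).
\end{proof}

\subsection{Characters which are trivial on $-1$}

In this subsection and the next, $V$ is orthogonal.

\begin{lm}\label{shape}
Fix a shape with $t$ cells and set $\wh M:=(H\wr\Symm_t)\rtimes\gen\sigma\leq\ol X$. Let $R$ be $K^t$ or $H\wr\Symm_t$. Then every $\vartheta\in\Irr(R)$ is $\spn$-extendible in $\wh M$.
\end{lm}
\begin{proof}
Let $\spn'$ be the character of $\wh M$ which agrees with $\spn$ on $H^t\gen\sigma$ and is trivial on $\Symm_t$. By Proposition~\ref{cell}(b) and Lemma~\ref{abelian}, maximal extendibility holds for $K\gen u\lhd\wh H^\sharp$ and for $H\gen u\lhd\wh H^\sharp$. The group $\wh M^\sharp$ formed with $\spn'$ is the quotient of $(H\gen u\wr\Symm_t)\Delta\wh H^\sharp$ by the group of tuples in $\gen u^t$ with product $1$. By Lemma~\ref{wreath} every character in $\Irr(R)$ is therefore $\spn'$-extendible. If $\deg v_B=0$, then $\spn=\spn'$ by Lemma~\ref{values}(a) and the proof is complete.

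Assume $\deg v_B=1$. Then $\spn(-1_B)=-1$, and $\spn/\spn'$ is the sign of the underlying permutation. Let $\alpha$ be a character of $\gen{-1_B}^t$ below $\vartheta$. After conjugation it can be assumed that $\alpha$ is non-trivial exactly in the positions $J:=\{1,\dots,r\}$. Let $\vartheta_\alpha\in\Irr(R_\alpha)$ be the Clifford correspondent of $\vartheta$ and let $\Gamma$ be the stabiliser of $\alpha^\sharp$ in $\wh M^\sharp$. By induction in one direction and passage to the $\alpha$-isotypic subspace in the other, $\vartheta^\sharp$ extends to its inertia group if and only if $\vartheta_\alpha^\sharp$ extends to its inertia group in $\Gamma$. This applies to both $\spn$ and $\spn'$.

Write the elements of $\wh M^\sharp$ as $g=\beta^{e(g)}u^ax$, with $e(g)\in\{0,1\}$ and $x\in\wh M$. Let $\pi_g\in\Symm_t$ be the permutation underlying $x$, and let $b(g)$ be its parity. For both $\spn$ and $\spn'$, the set $\Gamma$ consists of those $g$ for which either $e(g)=0$ and $\pi_gJ=J$, or $e(g)=1$ and $\pi_gJ$ is the complement of $J$. The two products of $g$ and $h$ differ by the factor $u^{e(h)b(g)}$.

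For $g\in\Gamma$ let $\iota(g)$ and $\iota'(g)$ count the inversions of $\pi_g$ on $J$ and on its complement. Then $b(g)\equiv\iota(g)+\iota'(g)+re(g)$ modulo $2$, and therefore
\[
\iota(gh)\equiv\iota(g)+\iota(h)+e(h)\big(b(g)+re(g)\big)\pmod2.
\]
It follows that $\kappa(g):=(-1)^{\iota(g)}\sqrt{-1}^{\,re(g)}$ satisfies $\kappa(g)\kappa(h)=(-1)^{e(h)b(g)}\kappa(gh)$. So $g\mapsto\kappa(g)g$ is an isomorphism between the two group algebras of $\Gamma$ modulo the relation $u=-1$. On $R_\alpha$ the function $\kappa$ is a linear character which is trivial on $\gen{-1_B}^t$. The isomorphism thus identifies the extension problem for $\vartheta_\alpha$ and $\spn$ with that for $\kappa\vartheta_\alpha$ and $\spn'$. The latter was solved in the first paragraph.
\end{proof}

\begin{prop}\label{nonspin}
The following characters are $\spn$-extendible in $X$.
\begin{enumerate}
\item[(a)] In type $\tB$, all irreducible characters of $L^+$ and of $N^+$ which are trivial on $-1$.
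\item[(b)] In type $\tD$, all irreducible characters of $L^+$ which are trivial on $-1$ and, if $V_0\neq0$, lie above a rigid character of $\Spin(V_0)^F$.
\end{enumerate}
\end{prop}
\begin{proof}
It suffices to work in $\ol X$. By \eqref{Xbar} this group embeds in $(I_0\rtimes\gen\sigma)\times\prod\wh M$, with $\sigma$ mapped diagonally. The given character is the product of some $\chi\in\Irr(\SO(V_0)^F)$ and of characters covered by Lemma~\ref{shape}.

Let $\spn_0$ be the character of $I_0\rtimes\gen\sigma$ given by taking commutators of lifts with a lift of $v_0\sigma^m$. Then $\chi$ is $\spn_0$-extendible. This is trivial if $\dim V_0\leq1$. Otherwise let $S$ be the image of $\Spin(V_0)^F$ in $\SO(V_0)^F$ and set $R:=\SO(V_0)^F\gen u$. Take $Y:=\gen{\sigma,\beta}$ in type $\tB$. In type $\tD$ take $Y:=\gen{\sigma,r,\beta}$, where $r$ is the reflection in a basis vector of $V_0$, equal to $v_0$ if $v_0\neq1$. Since $\spn_0$ is trivial on $\sigma$ and $r$, the group $Y$ is abelian. By Remark~\ref{small} or by hypothesis, $\chi$ lies above a character of $S$ which is rigid for $(R,Y)$, and Lemma~\ref{glue} applies.

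By Remark~\ref{product}, the given character is $\spn''$-extendible, where $\spn''$ is the product of $\spn_0$ and the restrictions of $\spn$ to the groups $\wh M$. By \eqref{super} one has $\spn''=\spn$, unless the type is $\tD$ and $\sum_B\deg v_B$ is odd. In that case some shape has $\deg v_B=1$ and $t$ odd. The product of the elements $-1_B$ over this shape is central in $\ol X$ and lies in the image of $L^+$. Both $\spn$ and $\spn''$ take the value $-1$ on it. So for both characters the relevant inertia group lies in $\ol X\times\gen u$, and the two extension problems coincide.
\end{proof}

\subsection{Characters which are non-trivial on $-1$}

\begin{prop}\label{spin}
Let $R=L^+$, or let $R=N^+$ in type $\tB$. Every $\vartheta\in\Irr(R)$ which is non-trivial on $-1$ is $\spn$-extendible in $X$.
\end{prop}
\begin{proof}
The element $\wh F^2$ is central in $X$. There is a homomorphism $X^\sharp\to X/\gen{\wh F^2}$ which is the natural map on $X$ and sends $u$ to $-1$ and $\beta$ to $\wh F$. It pulls $\vartheta$ back to $\vartheta^\sharp$. As in Section~\ref{Xgroups}, an extension of $\vartheta$ to $X_\vartheta$ can be made trivial on $\wh F^2$. Hence it suffices to extend $\vartheta$ to $X_\vartheta$. For $R=N^+$ in type $\tB$ this is possible because $X/N^+$ is cyclic.

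Now let $R=L^+$. This is the central product of the groups $K_B^+$ and the preimage $L_0^+$ of $\SO(V_0)^F$ in $\Spin(V_0)$. Write $\vartheta=\lambda_0\prod_B\theta_B$ accordingly. The central element $\zeta_B$ of $K_B^+$ acts in $\theta_B$ by a scalar, which is determined up to sign by the shape. Suppose that $H^+$ contains an odd element for a given shape. This element, multiplied by $\zeta_{V_0}$ in type $\tB$, lies in $X$, and by \eqref{zeta} it changes the sign of the scalar for one cell only. After conjugation in $X$ it can therefore be assumed that the scalar is the same for all cells of any such shape.

Write $x\in X_\vartheta$ as $x=x_0(\prod_Bx_B)\wt\pi\sigma^j$, where $x_0\in\Pin(V_0)$, $x_B\in H_B^+$ and $\wt\pi$ lifts a permutation $\pi$ of the cells. Conjugation by $x$ maps $\zeta_B$ to $(-1)^{\deg x_{\pi B}}\zeta_{\pi B}$. Hence every $x_B$ is even. In type $\tB$ it follows that $x_0$ is even. In type $\tD$ with $V_0\neq0$ the same holds by \eqref{zeta}, because $\zeta_{V_0}$ is central in $L_0^+$.

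Let $H^{\rm ev}$ be the even part of $H^+$, and let $\wt\Symm_t$ be the preimage of $\Symm_t$ in $\Spin(V)$. By the previous paragraph and \eqref{super}, $X_\vartheta$ lies in the quotient of
\[
\mathcal W:=\Big(L_0^+\times\prod(H^{\rm ev})^t\rtimes\wt\Symm_t\Big)\rtimes\gen\sigma
\]
by the central subgroup of tuples of signs with product $1$. Here $\wt\Symm_t$ acts through $\Symm_t$ and is centralised by $\sigma$. The group $\mathcal W$ maps naturally to $(L_0^+\rtimes\gen\sigma)\times\prod\wh H^+\wr\Symm_t$. By Proposition~\ref{cell}(c) and the proof of Lemma~\ref{wreath}(a), the character $\lambda_0\times\prod_B\theta_B$ extends to its inertia group in $\mathcal W$, with the element $-1$ of each $\wt\Symm_t$ acting trivially. It remains to multiply this extension by linear characters of the groups $\wt\Symm_t$ which are non-trivial on $-1$. The product then descends to $X_\vartheta$.

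Such characters exist. The lifts $\tau_i$ of the transpositions $(i,i+1)$ are even, so $\tau_i$ and $\tau_j$ commute for $|i-j|>1$ by \eqref{super}. In the central product of $\wt\Symm_t$ and $\mathbb C^\times$, rescale them so that $\tau_i^2=1$. Then $(\tau_i\tau_{i+1})^3$ is a scalar inverted by $\tau_i$, so it is $\pm1$. Changing the signs of $\tau_2,\tau_3,\dots$ in turn makes all these scalars $1$. The Coxeter relations now hold, so the central product splits as $\mathbb C^\times\times\Symm_t$. Projection to $\mathbb C^\times$ gives the required character.
\end{proof}

\subsection{The proof of Theorem~\ref{thmB}}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By Section~\ref{Xgroups} it suffices to construct extensions in $X_0$. In type $\tC$ the group $X_0$ embeds in $(\Sp(V_0)^F\rtimes\gen\sigma)\times\prod\wh H\wr\Symm_t$, and $L=\Sp(V_0)^F\times\prod K^t$. The claim follows from Proposition~\ref{cell}(a) and Lemma~\ref{wreath}(a).

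In type $\tB$ take a character of $L^+$ above $\lambda$. It is $\spn$-extendible by Proposition~\ref{nonspin} or Proposition~\ref{spin}, so $\lambda$ extends to $(X_0)_\lambda$ by Lemma~\ref{sharp}. In both types, an equivariant extension map is obtained by restricting these extensions to $N_\lambda$ for $\lambda$ in a set of $\wh N$-orbit representatives, and then conjugating.

In type $\tD$ the group $\bL Z(\wt\bG)$ has connected centre, so $\wt L$ induces all diagonal automorphisms of $\Spin(V_0)^F$. If $V_0\neq0$, then by Theorem~\ref{Ainfty} and Remark~\ref{small} some $\wt L$-conjugate of $\lambda$ lies above a rigid character of this group. The argument for type $\tB$ applies to this conjugate, and to $\lambda$ itself if $V_0=0$. The last assertion follows because $\wt L$ normalises $L$ and $N$.
\end{proof}

\section{Stabilisers of characters of the normaliser}\label{Stab}

In this section $\bG$ has type $\tB$ or $\tC$, so that $X_0=N\rtimes\gen\sigma$. Fix $\delta\in L^+\setminus L$ if $p$ is odd, and set $\delta:=1$ if $p=2$. Since $\wt\bG=\bG Z(\wt\bG)$, the group $\wt N$ induces the same automorphisms on $N$ as $N\gen\delta$. On $\Irr(N)$ the element $\delta$ has order at most two and commutes with $\sigma$. Thus condition (i) of Theorem~\ref{thmA} fails for $\psi$ if and only if
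\begin{equation}\label{fail}
\psi^\varphi=\psi^\delta\neq\psi\qquad\text{for some }\varphi\in\gen\sigma.
\end{equation}
This property is shared by all $\wt N$-conjugates of $\psi$. Replacing $\varphi$ by an odd power, it can be assumed that the image of $\varphi$ in $D$ has $2$-power order. In particular, \eqref{fail} can only occur when $q$ is an odd square.

\subsection{Critical characters in type $\tC$}

Let $\bG=\Sp(V)$ and let $q$ be an odd square, so that $q\equiv1\pmod4$. For a cell $B$ set $A:=H/K$. If $\epsilon=-1$, then $e=1$ and $A$ is cyclic of order $2k$, generated by $v_B$. If $\epsilon=1$, then $e=0$ and $A\cong C_k\times C_2$, generated by $v_B$ and $c_B$. Whenever $A$ is cyclic, its involution is the image of $c_B$.

Call $\theta\in\Irr(K)$ \emph{critical} if $A$ is cyclic, $|A:A_\theta|$ is odd, and the character $\eta\in\Irr(Z)$ below $\theta$ has order two. For $d$-split Levi subgroups these characters were singled out in \cite[Section~5]{Br}, and the next lemma generalises the computation made there.

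By Lang's theorem one can take $\delta=\delta_0\prod_B\delta_B$, where $\delta_0\in\Sp(V_0)$ and $\delta_B\in Z(\bK_B)$ are negated by $F$, and $\delta_B$ depends only on the shape. Then $\delta$ acts diagonally on each factor $H\wr\Symm_t$ of $N$ and centralises $K$.

\begin{lm}\label{critical}
Let $\theta\in\Irr(K)$. The set $\Irr(H\mid\theta)$ is $\delta$-stable. If $\theta$ is critical, then $\delta$ fixes none of its members, and otherwise $\delta$ fixes all of them. A power of $\sigma$ which stabilises the $A$-orbit of $\theta$ fixes all of them.
\end{lm}
\begin{proof}
The last statement follows from Proposition~\ref{cell}(a) and Lemma~\ref{abelian}. Induction is a bijection from the extensions of $\theta$ to $H_\theta$ onto $\Irr(H\mid\theta)$. For $h\in H$ the commutator $[\delta_B,h]$ lies in $Z$. So $\delta$ multiplies each extension by the character $\nu\colon h\mapsto\eta([\delta_B,h])$ of $A_\theta$, and $\nu^2=1$. It has to be shown that $\nu\neq1$ precisely when $\theta$ is critical. Any two choices of $\delta_B$ differ by an element of $Z$, so a convenient one may be used.

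Let $\epsilon=-1$ and take $\delta_B$ to be a $2$-element. As $|Z|\equiv2\pmod4$, it follows that $\delta_B^2=\pm1$ and so $\delta_B^q=\delta_B$. The equation $F(\delta_B)=-\delta_B$ now gives $[\delta_B,v_B]=-1$. Hence $\nu\neq1$ if and only if $\eta(-1)=-1$ and $|A:A_\theta|$ is odd. In that case $c_B$ fixes $\theta$ and inverts $Z$, so $\eta$ has order two. Conversely, a character of $Z$ of order two is non-trivial on $-1$.

Let $\epsilon=1$ and let $\omega$ generate $\F_q^\times$. Take $\delta_B$ to be the scalar $\sqrt\omega$ in each factor of $\bK_B$. Then $[\delta_B,v_B]=1$ and $[\delta_B,c_B]=\omega\in Z=\F_{q^k}^\times$. So $\nu\neq1$ if and only if $\eta(\omega)=-1$ and some $v_B^jc_B$ fixes $\theta$. This holds when $\theta$ is critical. Conversely, assume that it holds. The element $v_B^jc_B$ acts on $Z$ as a power map with exponent congruent to $-1$ modulo $4$, so the $2$-part of $\eta$ has order at most two. As $\eta(\omega)=-1$, the element $\omega$ is a non-square in $\F_{q^k}$, and so $k$ is odd. Then $A$ is cyclic and $A_\theta$ contains the image of $(v_B^jc_B)^k$, which is that of $c_B$. Hence $|A:A_\theta|$ is odd and $\eta$ has order two.
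\end{proof}

\subsection{A criterion for the stabiliser condition in type $\tC$}

A \emph{class} will mean an $A$-orbit $\cO$ on $\Irr(K)$, for one of the shapes occurring in $L$. It is critical if its members are. For $\lambda=\lambda_0\times\prod_B\theta_B\in\Irr(L)$, with $\lambda_0\in\Irr(\Sp(V_0)^F)$, let $n_\lambda(\cO)$ be the number of cells $B$ of that shape with $\theta_B\in\cO$.

\begin{thm}\label{criterion}
Let $\bG$ be of type $\tC_n$, let $q$ be an odd square and let $\lambda\in\Irr(L)$. Some $\psi\in\Irr(N\mid\lambda)$ violates condition {\rm(i)} of Theorem~\ref{thmA} if and only if $\lambda_0$ is $\delta$-invariant and there is some $\varphi\in\gen\sigma$, whose image in $D$ has $2$-power order, such that
\begin{enumerate}
\item $\varphi$ fixes $\lambda_0$ and the function $n_\lambda$,
\item $\varphi$ moves some critical class $\cO$ with $n_\lambda(\cO)>0$, and
\item $n_\lambda(\cO)$ is even for every critical class $\cO$ fixed by $\varphi$.
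\end{enumerate}
\end{thm}
\begin{proof}
By the character theory of wreath products \cite[Chapter~4]{JK}, the characters in $\Irr(N\mid\lambda)$ are the products $\lambda_0\times\psi_f$. Here $f$ is a function from the disjoint union of the sets $\Irr(H)$, one for each shape, to the set of partitions, subject to
\[
\sum_{\mu\in\Irr(H\mid\cO)}|f(\mu)|=n_\lambda(\cO)\qquad\text{for every class }\cO.
\]
The elements $\delta$ and $\sigma$ act on the labels $f$ through their action on the sets $\Irr(H)$. By Remark~\ref{small}, $\lambda_0^\varphi=\lambda_0^\delta$ holds only if $\varphi$ and $\delta$ both fix $\lambda_0$. So \eqref{fail} means that both fix $\lambda_0$ and that $f^\varphi=f^\delta\neq f$.

Suppose that this holds, with $\varphi$ of $2$-power order in $D$. As $\delta$ stabilises each set $\Irr(H\mid\cO)$, the function $n_\lambda$ is $\varphi$-invariant. If $\varphi$ fixes $\cO$, then it acts trivially on $\Irr(H\mid\cO)$ by Lemma~\ref{critical}, so $f$ is $\delta$-invariant on this set. For critical $\cO$ the $\delta$-orbits on this set have length two, which gives (3). Since $f^\delta\neq f$, there is a class on which $f$ is not $\delta$-invariant. This class is critical, has $n_\lambda(\cO)>0$ and is moved by $\varphi$, which gives (2).

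Conversely, assume the stated conditions. Choose a class $\cO$ with $n_\lambda(\cO)>0$ from each $\gen\varphi$-orbit of such classes. Let $r$ be the length of the orbit, which is a power of $2$, and choose $\mu\in\Irr(H\mid\cO)$.
\begin{itemize}
\item If $r>1$ or $\cO$ is not critical, then $(\varphi\delta)^r$ fixes $\mu$ by Lemma~\ref{critical}. Let $f$ take the one-part partition $(n_\lambda(\cO))$ as its value on the $r$ characters in the $\gen{\varphi\delta}$-orbit of $\mu$.
\item If $r=1$ and $\cO$ is critical, let $f$ take the value $(n_\lambda(\cO)/2)$ on $\mu$ and on $\mu^\delta$.
\end{itemize}
Let $f$ be empty elsewhere. Then $f$ labels a character above $\lambda$ and is $\varphi\delta$-invariant. It is not $\delta$-invariant on the class given by (2). Hence $\lambda_0\times\psi_f$ satisfies \eqref{fail}.
\end{proof}

\begin{lm}\label{exist}
Let $q$ be an odd square and let $B$ be a symplectic cell for which $A$ is cyclic. If $s\leq2$, then $K$ has at most one critical character. If $s\geq3$, then $K$ has an $A$-invariant critical character which is moved by $\sigma^{m/2}$.
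\end{lm}
\begin{proof}
The following standard facts on the Lusztig series $\mathcal E(K,y)$ are used, see \cite[Chapter~2]{GM}. The series are indexed by the multisets of eigenvalues of semisimple elements $y\in K$, that is, by the multisets of size $s$ in $\ol\F_p^\times$ which are stable under $a\mapsto a^{\epsilon q^k}$. The central character of a member of $\mathcal E(K,y)$ has the same order as $\det y$. Each series contains a unique semisimple character, which is its only member if $y$ has distinct eigenvalues. The automorphisms $F_p$ and $\gamma_0$ permute the series, and their semisimple characters, by $y\mapsto y^p$ and $y\mapsto y^{-1}$.

A critical character is fixed by $\gamma_0$, so it lies in a series with $y$ conjugate to $y^{-1}$ and $\det y=-1$. For $s=1$ this forces $y=-1$, and for $s=2$ it forces the eigenvalues $1$ and $-1$. In both cases the series has a single member.

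Let $s\geq3$. Choose $x\in\F_q\setminus\F_{\sqrt q}$ and $a\in\ol\F_p^\times$ with $a+a^{-1}=x$. The multiset $\{-1,a,a^{-1},1,\dots,1\}$ of size $s$ is stable under inversion and under taking $q$th powers. So it defines a semisimple character $\theta_x$ of $K$, which is $A$-invariant and critical. The multiset determines $x$, and $\sigma^{m/2}$ maps $\theta_x$ to $\theta_{x^{\sqrt q}}\neq\theta_x$.
\end{proof}

\subsection{The proof of Theorem~\ref{thmA}}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Condition (ii) always holds, because $\wh N/N$ is cyclic.

Let $\bG$ be of type $\tB$ and suppose that $\psi$ satisfies \eqref{fail}. Then $\psi$ induces to an irreducible character $\psi^+$ of $N^+$, which satisfies $\psi^+\spn=\psi^+$ and is fixed by $\varphi\in X_0$. By Propositions~\ref{nonspin} and~\ref{spin} it is $\spn$-extendible. Lemma~\ref{sharp} shows that $\varphi$ fixes $\psi$, a contradiction. This proves (a).

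Let $\bG$ be of type $\tC$ and suppose that (i) fails for some $\psi$. Then $q$ is an odd square. By Theorem~\ref{criterion} two distinct critical classes of the same shape occur in a character of $L$. So this shape has at least two cells. It has $k$ odd or $\epsilon=-1$ because $A$ is cyclic, and it has $s\geq3$ by Lemma~\ref{exist}. This proves (b).

For (c), set $\varphi:=\sigma^{m/2}$ and take $\theta$ as in Lemma~\ref{exist} for the repeated shape. Let $\lambda$ have components $\theta$ and $\theta^\varphi$ on two cells of this shape, and trivial components elsewhere. The trivial character is not critical, so $\lambda$ and $\varphi$ satisfy the conditions of Theorem~\ref{criterion}. Hence some $\psi\in\Irr(N\mid\lambda)$ satisfies \eqref{fail}, and so do all its $\wt N$-conjugates.
\end{proof}

\begin{rem}
By Theorem~\ref{criterion} and Lemma~\ref{exist}, in type $\tC$ condition (i) holds above every $\lambda$ which has no critical component with $s\geq3$. Suppose that $\bL$ is $d$-split and $\lambda$ is $d$-cuspidal. By \cite[Proposition~2.7]{Br}, a $\gamma_0$-invariant component of $\lambda$ with $s\geq2$ has trivial central character, and so is not critical. Thus \cite[Theorem~1.1]{Br} is a special case.
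\end{rem}

\end{document}
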